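\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslim}{ess\,lim}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\ve}{\boldsymbol v}
\newcommand{\tv}{\tilde{\boldsymbol v}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\w}{\boldsymbol w}
\newcommand{\n}{\boldsymbol n}
\newcommand{\s}{\boldsymbol s}
\newcommand{\bd}{\boldsymbol d}
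\newcommand{\bS}{\boldsymbol S}
\newcommand{\D}{\boldsymbol D}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\I}{\boldsymbol I}
\newcommand{\W}{\boldsymbol W}
\newcommand{\N}{\boldsymbol N}
\newcommand{\Y}{\boldsymbol Y}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\0}{\boldsymbol 0}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\es}{e_{\mathrm s}}
\newcommand{\ew}{e_{\mathrm w}}
\newcommand{\eb}{\underline e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On a Navier--Stokes--Fourier-like system that reaches rigid motion,
no-slip and perfect slip at finite temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider three-dimensional flows of an incompressible
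heat-conducting material whose yield stress and slip thresholds depend on the
temperature and may be infinite. Below a critical temperature the material moves
rigidly, and its solid parts, whose shape is not restricted, are free to
translate and rotate. On the wall the temperature may drive the boundary
condition from genuine no-slip to genuine perfect slip; we assume that the solid
adheres to the wall. We prove the large-data and long-time existence of weak
solutions. This extends a theorem of Maringov\'a and \v Zabensk\'y, in which all
thresholds are bounded. No estimate of the stress in the solid is available. The
compactness of the velocity is derived instead from a rigidity property of
vector fields whose gradient is, at almost every point, either symmetric or
skew-symmetric.
\end{abstract}

\section{Introduction}
This paper concerns unsteady internal flows of incompressible materials with
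temperature-dependent activation criteria. We develop an existence theory that
allows the yield stress, and both activation thresholds on the boundary, to be
infinite on whole ranges of temperatures.

\paragraph{Formulation of the problem.}
Let $\Om\subset\R^3$ be a bounded domain with outer unit normal $\n$, let $T>0$,
and put $Q:=[0,T)\times\Om$ and $\Gamma:=[0,T)\times\dO$. The velocity $\ve$,
the pressure $p$, the deviatoric stress $\bS$ and the internal energy $e$, which
we identify with the temperature, are to satisfy in $Q$
\begin{gather}
\dt\ve+\dv(\ve\otimes\ve)-\dv\bS+\nabla p=\0,\qquad \dv\ve=0,\label{mom}\\
\dt E+\dv\big((E+p)\ve-\bS\ve-\kappa(e)\nabla e\big)=0,
\qquad E:=\tfrac12|\ve|^2+e,\label{tot}\\
\dt e+\dv\big(e\ve-\kappa(e)\nabla e\big)\ge\bS:\D\ve ,\label{int}
\end{gather}
where $\D\ve$ is the symmetric gradient. We prescribe $\ve\cdot\n=0$ and
$\kappa(e)\nabla e\cdot\n=0$ on $\Gamma$, and initial values $\ve_0$, $e_0$.
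The wall stress $\s$ is the tangential part of $-\bS\n$. With the convention
$\infty\cdot0=0$, set
\begin{align*}
F(e,\D)&:=\nu(e)\big((|\D|-\tau_1(e))^+\big)^2+\tau_2(e)|\D|,\\
G(e,\ve)&:=\tfrac12\gamma(e)\big((|\ve|-\sigma_1(e))^+\big)^2+\sigma_2(e)|\ve| .
\end{align*}
The system is closed by $(\bS,\D\ve,e)\in\A$ in $Q$ and $(\s,\ve,e)\in\B$ on
$\Gamma$, where
\begin{equation}\label{graphs}
(\bS,\D,e)\in\A\iff\bS\in\partial_{\D}F(e,\D),\qquad
(\s,\ve,e)\in\B\iff\s\in\partial_{\ve}G(e,\ve).
\end{equation}
If the activation coefficients $\tau_i,\sigma_i$ are finite and
$\tau_1\tau_2=\sigma_1\sigma_2=0$, these are the relations
\[
2\nu\,\frac{(|\D|-\tau_1)^+}{|\D|}\D=\frac{(|\bS|-\tau_2)^+}{|\bS|}\bS,\qquad
\gamma\,\frac{(|\ve|-\sigma_1)^+}{|\ve|}\ve=\frac{(|\s|-\sigma_2)^+}{|\s|}\s
\]
of Maringov\'a and \v Zabensk\'y \cite{MZ}. They describe Bingham, Newtonian and
activated Euler fluids, together with threshold slip. Infinite values give new
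regimes. If $\tau_2(e)=\infty$, then $\D\ve=\0$ and $\bS$ is arbitrary (rigid
motion). If $\sigma_2(e)=\infty$, then $\ve=\0$ and $\s$ is arbitrary (no-slip).
If $\sigma_1(e)=\infty$ and $\sigma_2(e)=0$, then $\s=\0$ (perfect slip).

\paragraph{Result.}
Weak solutions are constructed in \cite{MZ} for bounded $\tau_i$, $\sigma_i$.
That paper names four limit cases outside its theory: the rigid body, no-slip,
perfect slip and the inviscid fluid. Theorem~\ref{main} below covers the first
three, simultaneously and at finite temperatures. The material is rigid for
$e\le\es$ and sticks to the wall for $e\le\ew$, where $\ew\ge\es$, while
$\sigma_1$ is an arbitrary continuous function with values in $[0,\infty]$.
The fluid region is an open set determined by the solution. The balance of
momentum includes Newton's laws for the solid parts, and the balance of total
energy holds globally and, in the fluid, also locally. For bounded coefficients
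we recover the theorem of \cite{MZ}.

\paragraph{Discussion.}
The use of \eqref{tot} together with \eqref{int} in a bounded domain goes back
to Bul\'i\v cek, Feireisl and M\'alek \cite{BFM}. Shear-dependent viscosities
are treated in \cite{BMR} and more recently in \cite{ABK,ABL}, and general
implicit laws in the bulk and on the wall, at constant temperature, in
\cite{BMM}. In all these works the stress obeys a growth condition. It is
therefore integrable, $\dt\ve$ is bounded in a negative space, and the velocity
is compact. In our setting this chain of arguments breaks at its first step.

Two other theories are close to ours. For the Stefan problem with convection,
DiBenedetto and O'Leary \cite{DO} obtain an open liquid region from local
estimates of the temperature. They include latent heat, which we do not, but
their solid is at rest. For rigid bodies in a viscous fluid \cite{SST,Fei}, the
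solid moves and the test functions are rigid near it, as they are here. There,
however, the bodies have a given shape and are transported by the flow, and the
compactness proofs rest on this. Bodies that move and melt at the same time have
been studied numerically, see for instance \cite{ZXZ}. We know of no existence
theorem for a freely moving solid phase determined by the temperature, nor for a
temperature-driven transition to genuine no-slip.

Our proof has two main steps. First, $e$ is a supersolution of a heat equation
with solenoidal drift. A Moser iteration shows that it is essentially lower
semicontinuous and that local lower bounds pass from the limit to the
approximations. This is in the spirit of \cite{DO,Kuu,NU}. Second, we examine a
possible oscillation in time of the approximate velocities. Its profile is
irrotational in the fluid and strain-free in the solid. We show that the vortex
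lines of such a field are straight and that the field is constant along them.
They must end on the frozen wall, so the vorticity vanishes. This rigidity
statement, Lemma~\ref{rigid}, appears to be new. It relies on a theorem of
De~Philippis and Rindler \cite{DPR}, applied to images of Sobolev gradients in a
way similar to \cite{EM}. The rest of the proof adapts known tools: a retarded
approximation as in \cite{CKN}, Wolf's local harmonic pressure \cite{W1,W2},
and the $L^\infty$-truncation \cite{FMS,W1}.

We do not reach arbitrary continuous coefficients with values in $[0,\infty]$.
The case $\tau_1=\infty$, which contains the Euler equations, is not covered.
Neither are materials that become rigid or stick when \emph{heated}, since we
control the temperature pointwise only from below. A solid that slides along the
wall ($\ew<\es$) is excluded as well; see Remark~\ref{rankine}.

\paragraph{Paper arrangement.}
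Section~\ref{s2} fixes the notation and the assumptions, and Section~\ref{s3}
states the theorem. Section~\ref{s4} introduces the approximate graphs and the
lemmas needed to pass to the limit in them. The theorem is proved in
Section~\ref{s5}, and the rigidity lemma in the Appendix.

\section{Preliminaries}\label{s2}
We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the norms of $L^q(\Om)$ and
$W^{1,q}(\Om)$, and $(\cdot,\cdot)$ for the scalar product of $L^2(\Om)$. A
function and its trace carry the same symbol. Let $W^{1,q}_{\n}$ be the space of
$W^{1,q}(\Om)$-fields with zero normal trace. Let $H$ be the $L^2$-closure of
the solenoidal fields in $C_c^\infty(\Om)$, and $V:=H\cap W^{1,2}(\Om)$.
Topological notions in space-time refer to $X:=[0,T)\times\oO$. For
$z=(t,x)\in X$ we put
\[
Q_\rho(z):=\{(t',x')\in X:\ |t'-t|<\rho^2,\ |x'-x|<\rho\}.
\]

From now on $\dO$ is of class $C^{1,1}$. We use Korn's inequality
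$\|\w\|_{1,2}\le C(\|\D\w\|_2+\|\w\|_2)$ and the embedding
\begin{equation}\label{emb}
\|g\|_{L^{10/3}(Q)}^2+\|g\|_{L^{8/3}(\Gamma)}^2
\le C\Big(\esssup_{t}\|g(t)\|_2^2+\|\nabla g\|_{L^2(Q)}^2\Big),
\end{equation}
which holds with the same constant on shorter time intervals. Put
$\cN g:=\nabla\psi$, where $\Delta\psi=g-|\Om|^{-1}\int_\Om g$ and
$\nabla\psi\cdot\n=0$ on $\dO$. For $1<q<\infty$ we have \cite{Gri,SS}
\begin{equation}\label{neu}
\|\cN g\|_{1,q}\le C\|g\|_q,\qquad
\|\cN\dv\w\|_q\le C\|\w\|_q\quad(\w\in W^{1,q}_{\n}).
\end{equation}
On a bounded Lipschitz domain, Bogovski\u\i's operator $\mathrm{Bog}$ is a right
inverse of the divergence, bounded from mean-free $L^q$-functions to $W^{1,q}_0$
for all $1<q<\infty$ \cite{Gal}. We shall also need the following result.

\begin{thm}[{\cite[Corollary 1.13]{DPR}}]\label{dpr}
Let $M$ be a finite $\R^{3\times3}$-valued measure on $\R^3$ whose row-wise
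divergence is a finite measure. Then $dM/d|M|$ has rank at most two almost
everywhere with respect to the Lebesgue-singular part of $|M|$.
\end{thm}

Our hypotheses on the material are as follows.

\begin{ass}\label{ass}
The functions $\nu,\gamma,\kappa:[0,\infty)\to[c_1,c_2]$, where $c_1>0$,
$\tau_1:[0,\infty)\to[0,\infty)$ and
$\tau_2,\sigma_1,\sigma_2:[0,\infty)\to[0,\infty]$ are continuous. There are
$\es\in\R$ and $\ew\in[\es,\infty]$ such that, for $r\ge0$,
\[
\tau_2(r)=\infty\iff r\le\es,\qquad\sigma_2(r)=\infty\iff r\le\ew .
\]
There are $\alpha\in(0,\frac56)$ and $\beta\in(0,\frac23)$ such that for all
large $r$ we have $\tau_1(r)+\tau_2(r)\le r^\alpha$ and, if $\ew<\infty$,
$\sigma_2(r)\le r^\beta$.
\end{ass}

A negative threshold means that the corresponding regime is absent, so bounded
coefficients are included with $\es=\ew=-1$. For an example with all the new
regimes, let $0<\es\le\ew<e_1<e_2$ and take $\tau_1(r)=\min\{1,(r-e_1)^+\}$,
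\[
\tau_2(r)=\frac{(e_1-r)^+}{(r-\es)^+},\qquad
\sigma_2(r)=\frac{(e_1-r)^+}{(r-\ew)^+},\qquad
\sigma_1(r)=\frac{(r-e_1)^+}{(e_2-r)^+}.
\]

\section{The result}\label{s3}
Given $e$ and $e_0$, define $\eb:X\to[0,\infty]$ by
\[
\eb(t,x):=\sup_{\rho>0}\essinf_{Q_\rho(t,x)}e\quad(t>0),\qquad
\eb(0,x):=\sup_{\rho>0}\essinf_{\Om\cap B_\rho(x)}e_0 .
\]
The \emph{fluid region}, the \emph{unfrozen wall} and the region away from all
constraints are
\[
\cO:=\{\eb>\es\},\qquad\Sigma:=\Gamma\cap\{\eb>\ew\},\qquad
\cU:=(\cO\cap Q)\cup\Sigma .
\]
A field $\w\in C^1([0,T];V)$ with $\w(T)=\0$ is \emph{admissible} if $\D\w=\0$
a.e.\ outside a compact subset of $\cO$ and its trace vanishes a.e.\ outside a
compact subset of $\Sigma$. Likewise, let $V_0$ consist of those $\w\in V$ for
which $\D\w$ vanishes outside a compact subset of
$\{x\in\oO:\eb(0,x)>\es\}$ and the trace vanishes outside a compact subset of
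$\{x\in\dO:\eb(0,x)>\ew\}$. We call $\ve_0$ \emph{compatible} with $e_0$ if it
lies in the $L^2$-closure of $V_0$.

\begin{thm}\label{main}
Let $T>0$, let $\Om\subset\R^3$ be a bounded $C^{1,1}$ domain and let
Assumption~\ref{ass} hold. For all $\ve_0\in H$ and $0\le e_0\in L^1(\Om)$ there
exist
\[
\ve\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad
e\in L^\infty(0,T;L^1(\Om))\cap\bigcap_{1\le q<5/4}L^q(0,T;W^{1,q}(\Om))
\]
with $e\ge\essinf e_0$, stresses $\bS\in L^2_{\rm loc}(\cO)$ and
$\s\in L^2_{\rm loc}(\Sigma)$, and finite non-negative measures $\mu$ on
$[0,T]\times\oO$ and $m$ on $[0,T]\times\dO$, with the following properties.

\smallskip\noindent\textup{(a) Phases.}
The function $\eb$ is lower semicontinuous on $X$, and $\eb=e$ a.e.\ in $Q$ and
a.e.\ on $\Gamma$. In particular, $\cO$ and $\cU$ are open in $X$ and $\Sigma$
is open in $\Gamma$.

\smallskip\noindent\textup{(b) Constitutive relations.} Almost everywhere,
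\begin{align*}
(\bS,\D\ve,e)&\in\A\ \text{ in }\cO,&\D\ve&=\0\ \text{ in }Q\setminus\cO,\\
(\s,\ve,e)&\in\B\ \text{ on }\Sigma,&\ve&=\0\ \text{ on }\Gamma\setminus\Sigma .
\end{align*}

\noindent\textup{(c) Momentum.} For every admissible $\w$,
\begin{equation}\label{wmom}
\int_Q\big(-\ve\cdot\dt\w+(\bS-\ve\otimes\ve):\D\w\big)+\int_\Gamma\s\cdot\w
=(\ve_0,\w(0)).
\end{equation}

\noindent\textup{(d) Energy.} We have $\mu\ge1_{\cO}\,\bS:\D\ve\,dx\,dt$, and
$m=\s\cdot\ve\,dS\,dt$ on $\Sigma$. For every Lipschitz function $\varphi$ with
$\varphi(T)=0$ and for a.e.\ $t$,
\begin{gather}
\int_Q\big(-e\,\dt\varphi+(\kappa(e)\nabla e-e\ve)\cdot\nabla\varphi\big)
=(e_0,\varphi(0))+\int\varphi\,d\mu,\label{wint}\\
\int_\Om E(t)+m([0,t]\times\dO)=\int_\Om\big(\tfrac12|\ve_0|^2+e_0\big).
\label{wglob}
\end{gather}

\noindent\textup{(e) Local balances.} Every point of $\cU$ with $t>0$ has a
neighbourhood $I\times B$ in $X$ with the following property. There are
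$p\in L^{5/3}(I\times B)$ and $h\in L^\infty(I;W^{2,2}(B\cap\Om))$, with
$\Delta h=0$ and $\nabla h\cdot\n=0$ on $B\cap\dO$, such that
$\tv:=\ve+\nabla h$ satisfies
\begin{gather}
\int_Q\big(-\tv\cdot\dt\w+(\bS-p\I-\ve\otimes\ve):\nabla\w\big)
+\int_\Gamma\s\cdot\w=0,\label{lmom}\\
\begin{split}
\int_Q\Big(-\big(e+\tfrac12|\tv|^2\big)\dt\varphi
&+\big(\bS\tv-p\tv-E\ve+\kappa(e)\nabla e\big)\cdot\nabla\varphi\\
&+\big(\bS:\nabla^2h+(\ve\cdot\nabla\ve)\cdot\nabla h\big)\varphi\Big)
+\int_\Gamma\s\cdot\tv\,\varphi=0
\end{split}\label{ltot}
\end{gather}
for all $\w\in C^1(I;W^{1,5/2}_{\n})$ and all Lipschitz $\varphi$ compactly
supported in $I\times B$.

\smallskip\noindent\textup{(f) Initial data.} If $\ve_0$ is compatible with
$e_0$, then
$\esslim_{t\to0+}\big(\|\ve(t)-\ve_0\|_2+\|e(t)-e_0\|_1\big)=0$.

\smallskip
If $\essinf e_0>\ew$, then $\cU=X$, every $\ve_0\in H$ is compatible,
$\bS\in L^2(Q)$, $\s\in L^2(\Gamma)$, and \textup{(e)} holds with
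$I\times B=(0,T)\times\oO$ and $h=0$.
\end{thm}

Identities \eqref{lmom} and \eqref{ltot} are \eqref{mom} and \eqref{tot} with
the pressure $p+\dt h$, and \eqref{wint} gives \eqref{int}. In the situation of
the last sentence they are the weak formulation of \cite{MZ}, and the bounds on
the time derivatives stated there can be read off from them. In general, an
admissible field may be a different rigid motion near each of several separated
parts of the solid. Thus \eqref{wmom} contains the balances of their linear and
angular momenta. The measures $\mu$ and $m$ are the viscous heating and the work
of wall friction. We do not exclude that they charge the solid or the frozen
wall, as they may when two solid parts, or a solid part and the wall, freeze
together abruptly.

\section{Properties and approximations of the implicit relations}\label{s4}
For $k\in\mathbb N$ let $\tau_2^k:=\min\{\tau_2,k\}$,
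$\sigma_2^k:=\min\{\sigma_2,k\}$, and
\begin{align*}
\bS^k(r,\D)&:=2\nu(r)(|\D|-\tau_1(r))^+\frac{\D}{|\D|}
+\frac{\tau_2^k(r)\,\D}{\max\{|\D|,1/k\}},\\
\s^k(r,\ve)&:=\gamma(r)(|\ve|-\sigma_1(r))^+\frac{\ve}{|\ve|}
+\frac{\sigma_2^k(r)\,\ve}{\max\{|\ve|,1/k\}} .
\end{align*}
Both maps are continuous and vanish when their second argument does. The map
$\bS^k(r,\cdot)$ is the gradient of a convex function $F^k(r,\cdot)$. It arises
from $F$ when $\tau_2$ is replaced by $\tau_2^k$ and the last factor $|\D|$ by
$\int_0^{|\D|}\min\{k\xi,1\}\,d\xi$. Directly from the definition,
$\bS^k:\D\ge0$ and
\begin{equation}\label{coer}
|\D|^2\le c_1^{-1}\,\bS^k:\D+2\tau_1^2,\qquad
\tau_2^k|\D|\le\bS^k:\D+1,\qquad|\bS^k|\le2c_2|\D|+\tau_2^k .
\end{equation}
The last two inequalities have obvious counterparts for $\s^k$. The next lemma
does not use the first one, and so it holds for $\B$ on subsets of $\Gamma$ as
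well.

\begin{lem}\label{conv}
Let $U\subset Q$ be measurable, $\theta^k\to e$ a.e.\ in $U$,
$\D^k\rightharpoonup\D$ in $L^2(U)$, and $\bS^k:=\bS^k(\theta^k,\D^k)$.

\textup{(i)} If $\int_U\bS^k:\D^k\le C$, then $\D^k\to\0$ in
$L^1(U\cap\{\tau_2(e)=\infty\})$.

\textup{(ii)} Let $\tau_2(\theta^k)$ be bounded in $L^q(U)$ for some $q>2$, let
$\bS^k\rightharpoonup\bS$ in $L^2(U)$ and $0\le\psi\in L^\infty(U)$. Suppose
that for each $\eps>0$ there are functions $0\le\chi_k\le1$, tending to $1$ in
measure, with
\begin{equation}\label{minty}
\limsup_{k\to\infty}\Big|\int_U\psi\chi_k\,\bS^k:(\D^k-\D)\Big|\le\eps .
\end{equation}
Then $(\bS,\D,e)\in\A$ a.e.\ in $\{\psi>0\}$, and
$\int_U\psi\,\bS:\D\le\liminf_k\int_U\psi\,\bS^k:\D^k$.
\end{lem}

\begin{proof}
(i) On $K:=U\cap\{\tau_2(e)=\infty\}$ we have $\tau_2^k(\theta^k)\to\infty$
a.e. By \eqref{coer}, for every $M>0$,
\[
\int_K|\D^k|\le\frac CM+C\,\big|K\cap\{\tau_2^k(\theta^k)<M\}\big|^{1/2}.
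\]
Let $k\to\infty$ and then $M\to\infty$.

(ii) Let $\bB\in L^2(U)$ be symmetric. By Vitali's theorem,
$F^k(\theta^k,\bB)\to F(e,\bB)$ in $L^1(U)$, and
$\hat\bS{}^k:=\bS^k(\theta^k,\D)$ converges strongly in $L^2(U)$. Convexity,
used at $\D^k$ and at $\D$, gives
\[
F^k(\theta^k,\bB)-F^k(\theta^k,\D)\ge
\bS^k:(\bB-\D)-\bS^k:(\D^k-\D)+\hat\bS{}^k:(\D^k-\D).
\]
Multiply by $\psi\chi_k$, integrate, and let $k\to\infty$ and then $\eps\to0$.
We get $\int\psi\,(F(e,\bB)-F(e,\D))\ge\int\psi\,\bS:(\bB-\D)$. Taking $\bB$
constant on an arbitrary measurable set and equal to $\D$ elsewhere yields the
inclusion. The last claim follows from $\bS^k:\D^k\ge\chi_k\bS^k:\D^k$ and
\eqref{minty}.
\end{proof}

The following lemma takes the place of a bound on the stress in the solid. Its
proof is given in the Appendix.

\begin{lem}\label{rigid}
Let $\Om\subset\R^3$ be a bounded Lipschitz domain, $\W\in W^{1,2}(\Om;\R^3)$
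and $0\le f\in W^{1,2}(\Om)$. Assume that, almost everywhere,
\[
\curl\W=\0\ \text{ in }\{f>0\},\qquad\D\W=\0\ \text{ in }\{f=0\},\qquad
\W=\0\ \text{ on }\dO\cap\{f=0\}.
\]
Then $\curl\W=\0$ a.e.\ in $\Om$.
\end{lem}

\begin{rem}\label{rankine}
The condition on $\dO$ cannot be replaced by $\W\cdot\n=0$. Rankine's vortex
$\W=(-x_2,x_1,0)/\max\{1,x_1^2+x_2^2\}$ in $B_2(0)$, with
$f=(x_1^2+x_2^2-1)^+$, is a counterexample. This is why we assume $\ew\ge\es$.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{s5}
We approximate by delaying the temperature and the transporting velocity. Fix
$e_\sharp>\max\{0,\es\}$, with $e_\sharp>\ew$ if $\ew<\infty$. Let
$\delta_k:=T/k$. Split $(0,T)$ into $k$ equal intervals, and split $\Om$ into
finitely many sets of positive measure and of diameter at most $1/k$. Let
$\Pi_k$ denote averaging over the resulting space-time cells. With $\ve^k:=\0$
and $e^k:=e_\sharp$ for $t<0$, put
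\begin{gather*}
\bu^k(t):=\frac1{\delta_k}\int_{t-2\delta_k}^{t-\delta_k}\ve^k,\qquad
\theta^k(t):=e^k(t-\delta_k),\\
\bS^k:=\bS^k(\theta^k,\D\ve^k),\qquad\s^k:=\s^k(\theta^k,\ve^k),\qquad
f^k:=\Pi_k(\bS^k:\D\ve^k).
\end{gather*}
We require $\ve^k(0)=\ve_0$, $e^k(0)=\min\{e_0,k\}$ and, for a.e.\ $t$ and all
$\w\in V$, $\varphi\in W^{1,2}(\Om)$,
\begin{gather}
\langle\dt\ve^k,\w\rangle
+\int_\Om\big(\bS^k:\D\w+(\bu^k\cdot\nabla\ve^k)\cdot\w\big)
+\int_{\dO}\s^k\cdot\w=0,\label{amom}\\
\langle\dt e^k,\varphi\rangle
+\int_\Om\big(\kappa(\theta^k)\nabla e^k-e^k\bu^k\big)\cdot\nabla\varphi
=\int_\Om f^k\varphi .\label{aint}
\end{gather}

\begin{lem}\label{approx}
This problem has a solution with $\ve^k\in L^2(0,T;V)\cap W^{1,2}(0,T;V^*)$ and
$e^k\in L^\infty(Q)\cap L^2(0,T;W^{1,2})\cap W^{1,2}(0,T;(W^{1,2})^*)$. It
satisfies $e^k\ge\min\{\essinf e_0,k\}$ and
\begin{equation}\label{kin}
\tfrac12\|\ve^k(t)\|_2^2+\int_0^t\!\!\int_\Om\bS^k:\D\ve^k
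+\int_0^t\!\!\int_{\dO}\s^k\cdot\ve^k=\tfrac12\|\ve_0\|_2^2 .
\end{equation}
Uniformly in $k$, the fields $\ve^k$ and $\bu^k$ are bounded in
$L^\infty(0,T;H)\cap L^2(0,T;V)$. The functions $e^k$ are bounded in
$L^\infty(0,T;L^1)$, in $L^q(Q)$ for $q<\frac53$, in $L^q(\Gamma)$ for
$q<\frac43$, and in $L^q(0,T;W^{1,q})$ for $q<\frac54$. For each $M$, the
truncations $\min\{e^k,M\}$ are bounded in $L^2(0,T;W^{1,2})$.
\end{lem}

\begin{proof}
We solve on one time interval after another. On each of them
$\bu^k\in L^\infty(V)$ and the bounded function $\theta^k$ are already known.
The convective term is bounded and skew-symmetric on $V$. Hence the operator in
\eqref{amom} is monotone, hemicontinuous and of linear growth. By \eqref{coer}
and Korn's inequality it is coercive up to a multiple of $\|\cdot\|_2^2$. The
theory of monotone operators \cite[Chapter 2]{Lio} gives $\ve^k$ and
\eqref{kin}. Then $f^k\ge0$ is known and bounded, and \eqref{aint} is a linear
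parabolic problem. The maximum principle gives the pointwise bounds on $e^k$.

Taking $\varphi=1$ and using \eqref{kin}, we find
$\|e^k(t)\|_1\le\|e_0\|_1+\frac12\|\ve_0\|_2^2$. For $\Psi\in C^{1,1}_{\rm loc}$
and smooth $\zeta$, the test function $\Psi'(e^k)\zeta$ gives
\begin{multline}\label{ren}
\frac d{dt}\int_\Om\Psi(e^k)\zeta
+\int_\Om\kappa(\theta^k)\Psi''(e^k)|\nabla e^k|^2\zeta\\
=\int_\Om\Big(\Psi(e^k)(\dt\zeta+\bu^k\cdot\nabla\zeta)
-\kappa(\theta^k)\nabla\Psi(e^k)\cdot\nabla\zeta+f^k\Psi'(e^k)\zeta\Big).
\end{multline}
Choose $\zeta=1$ and $\Psi(r)=(1+r)^\lambda$ with $0<\lambda<1$. It follows that
$(1+e^k)^{\lambda/2}$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$.
Together with \eqref{emb} and H\"older's inequality, this gives all the bounds
on $e^k$. Since $2\alpha<\frac53$, the sequence $\tau_1(\theta^k)$ is bounded in
$L^2(Q)$. Now \eqref{coer}, \eqref{kin} and Korn's inequality bound $\ve^k$, and
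hence its averages $\bu^k$.
\end{proof}

\begin{lem}\label{moser}
Let $a>0$, $g^k:=(a-e^k)^+$, $z=(t_0,x_0)\in X$, $0<\rho<1$ and $0<t_1\le T$.
Assume that $t_0\ge\rho^2$, or that $g^k(0)=0$ in $\Om\cap B_\rho(x_0)$. Then
\[
\esssup_{Q_{\rho/2}(z)\cap\{t<t_1\}}g^k\le
C\Big(1+\rho^{-1/2}\|\bu^k\|_{L^{10/3}(Q_\rho(z))}\Big)^5
\Big(\rho^{-5}\int_{Q_\rho(z)\cap\{t<t_1\}}(g^k)^3\Big)^{1/3},
\]
where $C$ depends only on $\Om$, $T$, $c_1$ and $c_2$.
\end{lem}

\begin{proof}
Let $b$ be the expression in the first bracket. For $j\ge0$ put
$\rho_j:=(1+2^{-j})\rho/2$, $P_j:=Q_{\rho_j}(z)\cap\{t<t_1\}$,
$n_j:=(10/9)^j$ and $y:=(g^k)^{n_j}$. Let $\zeta$ be a smooth cut-off function
between $Q_{\rho_{j+1}}(z)$ and $Q_{\rho_j}(z)$ with
$|\nabla\zeta|^2+|\dt\zeta|\le C4^j\rho^{-2}$. Use \eqref{ren} with $\zeta^2$
and $\Psi(r)=((a-r)^+)^{2n_j}$. Here $\Psi'\le0$,
$\Psi''(e^k)|\nabla e^k|^2\ge2|\nabla y|^2$, and the initial term vanishes.
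Young's inequality, \eqref{emb} and H\"older's inequality yield
\[
\|y\|^2_{L^{10/3}(P_{j+1})}
\le C\int_{P_j}y^2\big(|\nabla\zeta|^2+|\dt\zeta|+|\bu^k||\nabla\zeta|\big)
\le C4^jb\,\rho^{-1/3}\|y\|^2_{L^3(P_j)} .
\]
For $Y_j:=\big(\rho^{-5}\int_{P_j}(g^k)^{3n_j}\big)^{1/(3n_j)}$ this reads
$Y_{j+1}\le(C4^jb)^{1/(2n_j)}Y_j$. Iterate and use $\sum_j1/(2n_j)=5$.
\end{proof}

We now let $k\to\infty$, passing to subsequences without relabelling. By
Lemma~\ref{approx}, $e^k\bu^k$ is bounded in $L^q(Q)$ for $q<\frac{10}9$. Hence
$\dt e^k$ is bounded in $L^1(0,T;(W^{1,11})^*)$. The Aubin--Lions lemma
\cite{Sim} and the multiplicative trace inequality give a limit $e$ such that
\begin{equation}\label{elim}
\begin{gathered}
e^k\to e\ \text{ and }\ \theta^k\to e\quad
\text{in $L^1$ and a.e., both in $Q$ and on $\Gamma$},\\
e^k(t)\to e(t)\quad\text{in $L^1(\Om)$ for a.e.\ $t$}.
\end{gathered}
\end{equation}
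Moreover, $e^k\rightharpoonup e$ in $L^q(0,T;W^{1,q})$ for $1<q<\frac54$, and
$\ve^k\rightharpoonup\ve$ in $L^2(0,T;V)$. The limits inherit the bounds of
Lemma~\ref{approx}. In the sense of measures on $[0,T]\times\oO$,
\[
\bS^k:\D\ve^k\overset*\rightharpoonup\mu,\qquad
\s^k\cdot\ve^k\,dS\,dt\overset*\rightharpoonup m,\qquad
|\bu^k|^{10/3}\overset*\rightharpoonup\Lambda .
\]
Also $f^k\overset*\rightharpoonup\mu$, because the diameters of the cells tend
to zero.

\paragraph{The phases.}
We claim that
\begin{equation}\label{warm}
\eb(z)>b\quad\Longrightarrow\quad
e^k\ge b\ \text{ a.e.\ in a fixed neighbourhood of $z$, for all large $k$.}
\end{equation}
We may assume $b\ge0$. Choose $a\in(b,\eb(z))$. If $z=(t,x)$ with $t>0$, then
$e\ge a$ a.e.\ in some $Q_\rho(z)$ with $\rho^2\le t$. Thus $g^k\to0$ in
$L^3(Q_\rho(z))$, and Lemma~\ref{moser} gives $g^k\le a-b$ in $Q_{\rho/2}(z)$
for large $k$. If $t=0$, then $g^k(0)=0$ in some $\Om\cap B_\rho(x)$ for
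$k\ge a$. Since $g^k\le a$, Lemma~\ref{moser} gives
$g^k\le C(\rho)\,a\,t_1^{1/3}$ in $Q_{\rho/2}(z)\cap\{t<t_1\}$, and we take
$t_1$ small. This proves \eqref{warm}. Lower semicontinuity of $\eb$ is clear
at positive times, and at $t=0$ it follows from \eqref{warm}.

Next we identify $\eb$. By Vitali's covering lemma, the set of points where
\[
\limsup_{\rho\to0}\rho^{-5/3}\Lambda\big(\overline{Q_\rho(z)}\big)=\infty
\]
has zero $\frac53$-dimensional parabolic Hausdorff measure. It is therefore
negligible both in $Q$ and on $\Gamma$. Let $z$ lie outside this set, with
$t>0$, and suppose that
\begin{equation}\label{leb}
\rho^{-5}\int_{Q_\rho(z)}|e-c|\to0\quad\text{as }\rho\to0
\end{equation}
for some $c\ge0$. Clearly $\eb(z)\le c$. If $c>0$, apply Lemma~\ref{moser} with
$a=c$ and let $k\to\infty$. For small $\rho$ we get
\[
\esssup_{Q_{\rho/2}(z)}(c-e)^+
\le C(z)\Big(c^2\rho^{-5}\int_{Q_\rho(z)}|e-c|\Big)^{1/3}.
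\]
The right-hand side tends to zero, so $\eb(z)=c$. Condition \eqref{leb} holds
with $c=e(z)$ a.e.\ in $Q$. It also holds a.e.\ on $\Gamma$, with $c$ the value
of the trace. Indeed, Poincar\'e's inequality gives
\[
\rho^{-5}\int_{Q_\rho(z)}|e-c|\le
C\rho^{-4}\int_{\Gamma\cap Q_{C\rho}(z)}|e-c|\,dS\,dt
+C\rho^{-4}\int_{Q_{C\rho}(z)}|\nabla e| .
\]
The first term tends to zero at Lebesgue points of the trace. The second does so
a.e.\ on $\Gamma$, because $|\nabla e|\,dx\,dt$ is singular with respect to
$dS\,dt$. This proves (a).

We shall need a strong minimum principle:
\begin{equation}\label{dich}
\text{for a.e.\ $t$, either }\ |\{e(t)\le\es\}|>0\ \text{ or }\
\{t\}\times\oO\subset\cO .
\end{equation}
Only $\es\ge0$ needs a proof. Let $t_0$ be such that $e^k(t_0)\to e(t_0)$ in
$L^1(\Om)$ and $e(t_0)>\es$ a.e. Take $a=\es+\delta$. By \eqref{ren},
$\|g^k(t)\|_3$ is non-increasing in $t$, and so
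\[
\limsup_{k\to\infty}\,\sup_{t\ge t_0}\|g^k(t)\|_3
\le\delta\,|\{e(t_0)<\es+\delta\}|^{1/3}=o(\delta)\quad\text{as }\delta\to0 .
\]
Let $z=(t,x)\in X$ and $\rho^2<\min\{1,t-t_0\}$. For small $\delta$,
Lemma~\ref{moser} gives $e\ge\es+\delta/2$ in $Q_{\rho/2}(z)$. Hence
$(t_0,T)\times\oO\subset\cO$. Among the times allowed in \eqref{elim}, therefore,
\eqref{dich} can fail for at most one.

\paragraph{Stresses and constraints.}
By \eqref{warm}, a covering argument and the choice of $e_\sharp$, on each
compact subset of $\cO$ we have $\theta^k\ge b$ for some $b>\es$ and all large
$k$. There $\tau_2(\theta^k)\le C(1+\theta^k)^\alpha$, which is bounded in $L^q$
for some $q>2$. In the same way, $\sigma_2(\theta^k)$ is bounded in some $L^q$,
$q>2$, on each compact subset of $\Sigma$. By \eqref{coer} and a diagonal
argument,
\begin{equation}\label{slim}
\bS^k\rightharpoonup\bS\ \text{ in }L^2_{\rm loc}(\cO),\qquad
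\s^k\rightharpoonup\s\ \text{ in }L^2_{\rm loc}(\Sigma).
\end{equation}
On the complementary sets, \eqref{kin} and Lemma~\ref{conv}(i) give
\begin{equation}\label{cold}
\D\ve^k\to\0\ \text{ in }L^1(Q\cap\{e\le\es\}),\qquad
\ve^k\to\0\ \text{ in }L^1(\Gamma\cap\{e\le\ew\}).
\end{equation}
In view of (a), this proves the two constraints in (b).

\paragraph{Compactness of the velocity.}
After passing to a subsequence, almost every $t$ has the following properties.
It is a Lebesgue point of $\ve:(0,T)\to H$, with $\ve(t)\in V$, and
$\eb(t,\cdot)=e(t)$ a.e.\ in $\Om$. The function $f:=\min\{(e(t)-\es)^+,1\}$
belongs to $W^{1,2}(\Om)$. Finally, \eqref{dich} holds at $t$, and so do the
convergences \eqref{cold} and the corresponding constraints on $\ve$. Fix such a
time $t$.

Let $\w\in C_c^\infty(\Om)$ be solenoidal with $\{t\}\times\supp\w\subset\cO$.
Then $J\times\supp\w\subset\cO$ for a compact interval $J$ with $t$ in its
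interior. By \eqref{amom} and \eqref{slim}, the functions $(\ve^k(\cdot),\w)$
are bounded in $W^{1,2}(J)$. They therefore converge uniformly on $J$ to a
continuous representative of $(\ve(\cdot),\w)$. As $t$ is a Lebesgue point,
\begin{equation}\label{pt}
(\ve^k(t),\w)\to(\ve(t),\w).
\end{equation}

Suppose that a subsequence of $\ve^k(t)$, possibly depending on $t$, converges
weakly in $V$ to $\ve(t)+\W$. We show that $\W=\0$. By \eqref{pt}, $(\W,\w)=0$
for all $\w$ as above. If $\{t\}\times\oO\subset\cO$, these fields are dense in
$H$ and we are done. Otherwise $|\{f=0\}|>0$ by \eqref{dich}. Choosing for $\w$
the curl of a test function shows that $\curl\W=\0$ in the open set
$\{x\in\Om:(t,x)\in\cO\}$, that is, a.e.\ in $\{f>0\}$. By \eqref{cold},
$\D\W=\0$ a.e.\ in $\{f=0\}$. Since $\es\le\ew$, we also have $\W=\0$ a.e.\ on
$\dO\cap\{f=0\}$. Lemma~\ref{rigid} gives $\curl\W=\0$ in $\Om$. Being
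solenoidal as well, $\W$ is harmonic, hence analytic. Its gradient
$\nabla\W=\D\W$ vanishes on a set of positive measure, so $\W$ is constant. The
only constant field in $H$ is zero.

Since $V$ is compactly embedded in $H$, we have shown that for every $M$ and
a.e.\ $t$
\[
\|\ve^k(t)-\ve(t)\|_2\;1_{\{\|\ve^k(t)\|_{1,2}\le M\}}\to0 .
\]
The set of times where $\|\ve^k(t)\|_{1,2}>M$ has measure at most $CM^{-2}$.
Dominated convergence gives $\ve^k\to\ve$ in $L^2(Q)$. By interpolation and the
trace inequality,
\begin{equation}\label{vlim}
\ve^k\to\ve,\ \ \bu^k\to\ve\ \text{ in }L^q(Q)\text{ for }q<\tfrac{10}3,\qquad
\ve^k\to\ve\ \text{ in }L^2(\Gamma).
\end{equation}

\paragraph{Weak formulation.}
The products $\ve^k\otimes\bu^k$ are bounded in $L^{4/3}(0,T;L^2)$, so they
converge weakly in this space to $\ve\otimes\ve$. Together with \eqref{slim},
this turns \eqref{amom} into \eqref{wmom}. Identity \eqref{wint} follows from
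\eqref{aint}, \eqref{elim} and \eqref{vlim}. From \eqref{kin} and \eqref{wint}
we obtain, for a.e.\ $t$,
\begin{equation}\label{two}
\begin{gathered}
\tfrac12\|\ve(t)\|_2^2+\mu([0,t]\times\oO)+m([0,t]\times\dO)
=\tfrac12\|\ve_0\|_2^2,\\
\|e(t)\|_1=\|e_0\|_1+\mu([0,t]\times\oO).
\end{gathered}
\end{equation}
Adding these gives \eqref{wglob}. On compact subsets of $\Sigma$, the stresses
$\s^k$ converge weakly and the velocities strongly in $L^2$. Hence
$m=\s\cdot\ve\,dS\,dt$ on $\Sigma$, and Lemma~\ref{conv}(ii) with $\chi_k=1$
gives $(\s,\ve,e)\in\B$ a.e.\ on $\Sigma$.

\paragraph{Pressure decomposition.}
Let $(t_0,x_0)\in\cU$ with $t_0>0$. Choose an open interval $I\ni t_0$ and $r>0$
such that $\Om_r:=\Om\cap B_r(x_0)$ is a Lipschitz domain and
$\overline I\times\overline{\Om_r}\subset\cU$. Let $\eta\in C_c^\infty(B_r(x_0))$
equal $1$ on $B_{2r/3}(x_0)$, and put $B:=\oO\cap B_{r/2}(x_0)$. With
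Bogovski\u\i's operator on $\Om_r$, extended by zero, define
\[
\cL\w:=\eta\w-\mathrm{Bog}\Big(\nabla\eta\cdot\w
-\frac1{|\Om_r|}\int_{\Om_r}\nabla\eta\cdot\w\Big),\qquad\cR:=\cL\cN .
\]
The operator $\cL$ is bounded on $L^q$ and on $W^{1,q}_{\n}$, and its values are
supported in $\overline{\Om_r}$. It maps $V$ into $V$ and fixes every field
supported in $B_{2r/3}(x_0)$. Thus $\cR$ satisfies the estimates \eqref{neu}.
Define functions $h^k,p_1^k,p_2^k$ on $I\times\Om$ by requiring that, for all
$g\in L^{5/2}(\Om)$,
\begin{gather*}
(h^k,g)=(\ve^k,\cR g),\qquad
(p_1^k,g)=\int_\Om\bS^k:\D\cR g+\int_{\dO}\s^k\cdot\cR g,\\
(p_2^k,g)=\int_\Om(\bu^k\cdot\nabla\ve^k)\cdot\cR g
=-\int_\Om(\ve^k\otimes\bu^k):\nabla\cR g .
\end{gather*}
By \eqref{slim} and \eqref{neu}, $p_1^k$ is bounded in $L^2(I\times\Om)$ and
$p_2^k$ in $L^{5/3}(I\times\Om)$. The sequence $\bu^k\cdot\nabla\ve^k$ is
bounded in $L^{5/4}(Q)$. Taking $g=\dv\w$ and $q=5$ in \eqref{neu}, we see that
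$\nabla p_2^k$ is bounded in $L^{5/4}(I\times\Om)$. Let $p_1,p_2$ be weak limits,
and put $p^k:=p_1^k+p_2^k$ and $p:=p_1+p_2$.

Similarly $\|h^k\|_{1,2}\le C\|\ve^k\|_2$. If $\mathbb P$ is the orthogonal
projection onto $H$, then by density
$(\nabla h^k,\w)=-(\ve^k,\cL(\w-\mathbb P\w))$ for all $\w\in L^2(\Om)$. For
$\zeta\in C_c^\infty(B_{2r/3}(x_0))$ this gives
$(\nabla h^k,\nabla\zeta)=-(\ve^k,\nabla\zeta)=0$. So $h^k$ is harmonic, with
zero Neumann data, in $\Om\cap B_{2r/3}(x_0)$. Local regularity \cite{Gri} shows
that the linear map $\ve^k(t)\mapsto h^k(t)$ is bounded from $H$ to
$W^{2,2}(B\cap\Om)$. Let $h$ be the image of $\ve$. By \eqref{vlim},
\begin{equation}\label{hlim}
h^k\to h\quad\text{in }L^q(I;W^{2,2}(B\cap\Om))\text{ for all }q<\infty .
\end{equation}

Let $\w\in W^{1,2}_{\n}$ be supported in $B$. Then
$\w-\cR\dv\w=\cL\mathbb P\w\in V$. With this test function, \eqref{amom} becomes
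the following equation for $\tv^k:=\ve^k+\nabla h^k$:
\begin{equation}\label{loc}
\langle\dt\tv^k,\w\rangle+\int_\Om\Big(\bS^k:\D\w-p_1^k\dv\w
+(\bu^k\cdot\nabla\ve^k+\nabla p_2^k)\cdot\w\Big)+\int_{\dO}\s^k\cdot\w=0 .
\end{equation}
As $\bu^k\cdot\nabla\ve^k\rightharpoonup\ve\cdot\nabla\ve$ in $L^{5/4}(Q)$, the
limit functions satisfy the same equation. This gives \eqref{lmom}.

\paragraph{$L^\infty$-truncation.}
Let $0\le\psi\in C_c^1(I\times B)$ and $\eps>0$. Since $\int^\infty d\xi/\xi$
diverges, there is $\chi\in C_c^1([0,\infty))$ with $0\le\chi\le1$, $\chi=1$
near zero, and $|\xi\chi'(\xi)|\le\eps$. Put
\[
\bd^k:=\tv^k-\tv,\qquad\chi_k:=\chi(|\bd^k|),\qquad\w^k:=\psi\chi_k\bd^k .
\]
By \eqref{vlim} and \eqref{hlim}, $\chi_k\to1$ in measure, and the uniformly
bounded fields $\w^k$ tend to zero in $L^5(Q)$ and in $L^2(\Gamma)$. Because
$\dv\bd^k=0$,
\[
|\nabla\w^k-\psi\chi_k\nabla\bd^k|+|\dv\w^k|
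\le C\big(\eps\psi|\nabla\bd^k|+|\nabla\psi||\bd^k|\big).
\]
Subtract the limit equation from \eqref{loc} and test by $\w^k$. This is
justified by mollification in time, since $\dt\bd^k$ is the sum of a functional
that is bounded with respect to the norm of $L^2(I;W^{1,2}_{\n})$ and a function
in $L^{5/4}$. The time derivative contributes
\[
-\int_Q\dt\psi\int_0^{|\bd^k|}\xi\chi(\xi)\,d\xi ,
\]
which tends to zero. So do the boundary term and the terms bounded in $L^{5/4}$.
The term with $p_1^k-p_1$ is at most $C\eps+o(1)$. Consequently
\[
\limsup_{k\to\infty}\Big|\int_Q\psi\chi_k(\bS^k-\bS):\D\bd^k\Big|\le C\eps,
\]
with $C$ independent of $\eps$. By \eqref{hlim} we may replace $\D\bd^k$ by
$\D\ve^k-\D\ve$. We may then drop $\bS$, since $\psi\chi_k\bS$ converges
strongly in $L^2$. This is condition \eqref{minty}. The sets $I\times B$ cover
$\cO$ up to a null set. Lemma~\ref{conv}(ii) therefore gives
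$(\bS,\D\ve,e)\in\A$ a.e.\ in $\cO$ and $\mu\ge1_{\cO}\,\bS:\D\ve\,dx\,dt$.
Parts (b), (c) and (d) are proved.

\paragraph{Local balance of total energy.}
Let $\varphi$ be as in (e). For fixed $k$ we have $p^k\in L^2(I\times\Om)$, so
$\varphi\tv^k$ may be used in \eqref{loc}. We obtain
\begin{multline*}
\int_Q\varphi\,\bS^k:\D\ve^k=\int_Q\Big(\tfrac12|\tv^k|^2\dt\varphi
+\big(\tfrac12|\ve^k|^2\bu^k+p^k\tv^k-\bS^k\tv^k\big)\cdot\nabla\varphi\Big)\\
-\int_Q\big(\bS^k:\nabla^2h^k+(\bu^k\cdot\nabla\ve^k)\cdot\nabla h^k\big)\varphi
-\int_\Gamma\s^k\cdot\tv^k\varphi .
\end{multline*}
The left-hand side tends to $\int\varphi\,d\mu$. Every term on the right
converges by \eqref{slim}, \eqref{vlim} and \eqref{hlim}; note that
$\nabla h^k\to\nabla h$ in $L^5(I\times B)$. Eliminating $\int\varphi\,d\mu$ by
means of \eqref{wint} gives \eqref{ltot}.

Suppose now that $\essinf e_0>\ew$. Then $e^k$ and $\theta^k$ stay above a
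constant larger than $\ew$ for all large $k$. Hence $\cU=X$, $V_0=V$, and
\eqref{slim} holds in $L^2(Q)$ and $L^2(\Gamma)$. In the construction of the
pressure we may take $I=(0,T)$, $B=\oO$ and $\cL$ the identity. Then $h^k=0$,
because $\cN g$ is a gradient. This proves (e) and the last assertion of the
theorem.

\paragraph{Initial conditions.}
Let $\w\in V_0$. Since $\cO$ and $\Sigma$ are open, $\zeta(t)\w$ is admissible
for every smooth $\zeta$ supported close enough to $t=0$. By \eqref{wmom},
$(\ve(t),\w)\to(\ve_0,\w)$; all limits as $t\to0+$ are meant essentially. If
$\ve_0$ is compatible, we conclude that $(\ve(t),\ve_0)\to\|\ve_0\|_2^2$. As
$\|\ve(t)\|_2\le\|\ve_0\|_2$, it follows that $\ve(t)\to\ve_0$ in $L^2(\Om)$.
Then \eqref{two} gives $\|e(t)\|_1\to\|e_0\|_1$.

It remains to show that $\|(e_0-e(t))^+\|_1\to0$. Let $0\le\psi\in C^1(\oO)$.
Testing \eqref{aint} by $-(\psi-e^k)^+$ gives
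\[
\tfrac12\frac d{dt}\|(\psi-e^k)^+\|_2^2
\le\|\psi\|_\infty\|\bu^k\|_2\|\nabla\psi\|_2+c_2\|\nabla\psi\|_2^2\le C(\psi).
\]
Hence, for a.e.\ $t$,
\[
\|(e_0-e(t))^+\|_1\le\|(e_0-\psi)^+\|_1
+|\Om|^{1/2}\big(\|(\psi-e_0)^+\|_2^2+2C(\psi)t\big)^{1/2}.
\]
Both norms on the right are small if $\psi$ is close in $L^2$ to $\min\{e_0,M\}$
and $M$ is large. This proves (f) and completes the proof of
Theorem~\ref{main}. \qed

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{rigid}]
Fix Borel representatives, and put $\bom:=\curl\W$ and $A:=\{\bom\ne\0\}$. Up to
a null set, $A\subset\{f=0\}$. Therefore
\begin{equation}\label{skew}
(\nabla\W)\bxi=\tfrac12\,\bom\times\bxi\ \ (\bxi\in\R^3)\ \text{ a.e.\ in }A,
\qquad(\nabla\W)\bom=\0\ \text{ a.e.\ in }\Om .
\end{equation}
Let $\pi$ be the image under $\W$ of the Lebesgue measure on $\Om$.
Disintegrate $dx=\int\lambda_y\,d\pi(y)$, where the probability measure
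$\lambda_y$ is concentrated on $\{\W=y\}$. We shall use twice that, up to a null
set, $\Om$ is an increasing union of compact sets on each of which $\W$ and
$\nabla\W$ agree with a $C^1$ map and its gradient \cite[3.1.16]{Fed}.

\medskip\noindent\emph{Step 1. The direction of $\bom$ is a function of $\W$.}
Since $\det\nabla\W=0$ on $A$, Sard's theorem gives a Borel set $Z\subset\R^3$
with $|Z|=0$ and $\W(x)\in Z$ for a.e.\ $x\in A$. Let
$\mathcal C\subset C_c^\infty(\Om)$ be countable and uniformly dense in
$C_c(\Om)$. For $\varphi\in\mathcal C$ and $j\in\{1,2,3\}$ put
\[
\boldsymbol t_{\varphi,j}(y):=\int\varphi\,\partial_j\W\,d\lambda_y .
\]
For $g\in C_c^1(\R^3)$ the chain rule gives
\[
\int\nabla g\cdot\boldsymbol t_{\varphi,j}\,d\pi
=\int_\Om\varphi\,\partial_j\big(g(\W)\big)=-\int_\Om g(\W)\,\partial_j\varphi .
\]
So the divergence of the finite measure $\boldsymbol t_{\varphi,j}\,\pi$ is a
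finite measure. Apply Theorem~\ref{dpr} to a matrix whose rows are any three of
these measures. As $|Z|=0$, the three densities are linearly dependent
$\pi$-a.e.\ in $Z$. Thus, for $\pi$-a.e.\ $y\in Z$, all the vectors
$\boldsymbol t_{\varphi,j}(y)$ lie in one plane. The Gram--Schmidt process
yields a Borel unit vector field $\N$ on $\R^3$ orthogonal to all of them at
such $y$. By the density of $\mathcal C$, $\N(y)\cdot\partial_j\W=0$ holds
$\lambda_y$-a.e. Hence, a.e.\ in $A$, the vector $\N(\W)$ is orthogonal to the
range of $\nabla\W$, which is $\bom^\perp$ by \eqref{skew}. In other words,
\[
\bom=a\,\N(\W)\quad\text{a.e.\ in }\Om,\qquad a:=\bom\cdot\N(\W)\in L^2(\Om).
\]
We shall prove that $a\le0$ a.e. Replacing $\N$ by $-\N$ then gives $a=0$.

\medskip\noindent\emph{Step 2. Sliding along the vortex lines.}
Let $\varphi\in C_c^\infty(\Om)$ and $g\in C_c^1(\R^3)$. From $\dv\bom=0$ and
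\eqref{skew},
\[
0=\int_\Om\bom\cdot\nabla\big(\varphi\,g(\W)\big)
=\int g(y)\int a\,\N(y)\cdot\nabla\varphi\,d\lambda_y\,d\pi(y).
\]
Using a countable $C^1$-dense family of $\varphi$, we see that for $\pi$-a.e.\
$y$ the derivative of the measure $a\lambda_y$ in the constant direction $\N(y)$
vanishes in $\Om$. Let $B$ be a ball whose concentric double lies in $\Om$, and
let $|s|$ be smaller than its radius. The translation by $s\N(y)$ carries the
restriction of $a\lambda_y$ to $B$ onto its restriction to $B+s\N(y)$. The same
is then true of the positive part $a^+\lambda_y$. Put
\[
\Phi_s(x):=x+s\,\N(\W(x))
\]
and integrate in $y$. For every bounded Borel function $\Psi(x,y)$ that vanishes
for $x\notin B$, we obtain
\begin{equation}\label{slide}
\int_\Om\Psi\big(x,\W(x)\big)\,a^+(x)\,dx
=\int_\Om\Psi\big(\Phi_{-s}(x),\W(x)\big)\,a^+(x)\,dx .
\end{equation}
We draw three consequences. Write $B^+:=B\cap\{a>0\}$.
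\begin{enumerate}
\item[(i)] $\W\circ\Phi_s=\W$ a.e.\ in $B^+$. To see this, take for $\Psi$ the
indicator of $\{x\in B,\ \W(x+s\N(y))\ne y\}$; the right-hand side of
\eqref{slide} vanishes.
\item[(ii)] If $S\subset\Om$ is Borel and $\int_Sa^+=0$, then
$\Phi_s(x)\notin S$ for a.e.\ $x\in B^+$. Here take
$\Psi=1_B(x)\,1_S(x+s\N(y))$.
\item[(iii)] Let $U\subset B^+$ be Borel, with $\W\circ\Phi_s=\W$ everywhere in
$U$. Then $\Phi_{-s}\circ\Phi_s$ is the identity on $U$, and
$\int_Ua=\int_{\Phi_s(U)}a^+$. Here take for $\Psi$ the indicator of
$\{x\in U,\ \W(x)=y\}$.
\end{enumerate}

\noindent\emph{Step 3. The function $a$ is constant along the vortex lines.}
Exhaust $\{a>0\}$, up to a null set, by an increasing sequence of compact sets
$K_j$ with two properties. The function $\N\circ\W$ is continuous on $K_j$, and
$\W$ agrees on $K_j$ with a $C^1$ map whose gradient at each $x\in K_j$ is
$\bxi\mapsto\frac12a(x)\N(\W(x))\times\bxi$. By (i) and (ii), the sets
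\[
U_j:=\{x\in B\cap K_j:\ \Phi_s(x)\in K_j,\ \W(\Phi_s(x))=\W(x)\}
\]
cover $B^+$ up to a null set. Fix $x\in U_j$ and let $\tilde x\to x$ within
$U_j$. Write
\begin{gather*}
\N:=\N(\W(x)),\qquad\tilde\N:=\N(\W(\tilde x)),\qquad\bxi:=\tilde x-x,\\
\bxi':=\Phi_s(\tilde x)-\Phi_s(x)=\bxi+s(\tilde\N-\N).
\end{gather*}
Then $\tilde\N\to\N$ and $\bxi'\to\0$. Expand both sides of
$\W(\tilde x)-\W(x)=\W(\Phi_s(\tilde x))-\W(\Phi_s(x))$ to get
\[
a(x)\,\N\times\bxi=a(\Phi_s(x))\,\N\times\bxi'+o(|\bxi|+|\bxi'|).
\]
Since $\N$ and $\tilde\N$ are unit vectors, we also have
\[
|\N\cdot(\bxi'-\bxi)|=\tfrac12|s|\,|\tilde\N-\N|^2
=\tfrac12|\tilde\N-\N|\,|\bxi'-\bxi|=o(|\bxi|+|\bxi'|).
\]
With $c(x):=a(x)/a(\Phi_s(x))>0$, these two relations give first
$|\bxi'|=O(|\bxi|)$ and then
\[
\bxi'=\big(\N\otimes\N+c(x)(\I-\N\otimes\N)\big)\bxi+o(|\bxi|).
\]
Thus $\Phi_s$ is injective on $U_j$ and differentiable relative to $U_j$, with
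Jacobian $c^2$. In particular, $U_j$ is a countable union of Borel sets on which
$\Phi_s$ is Lipschitz, so the area formula applies \cite[3.1.8, 3.2.5]{Fed}.
For Borel $U\subset U_j$, it combines with (iii) to give
\[
\int_Ua=\int_{\Phi_s(U)}a=\int_U(a\circ\Phi_s)\,c^2=\int_Ua\,c .
\]
Hence $c=1$ a.e., that is, $a\circ\Phi_s=a$ a.e.\ in $B^+$.

\medskip\noindent\emph{Step 4. Reaching the wall.}
For $M>0$ let $\Y:=1_{\{0<a\le M\}}\,\bom$, which is a bounded field. Let
$\varphi\in C_c^\infty(B)$, and use \eqref{slide} with
$\Psi(x,y)=\varphi(x)1_{\{0<a\le M\}}(x)$. By Step~3, applied with $-s$, the
integral
\[
\int_{\{0<a\le M\}}\varphi\big(x-s\N(\W(x))\big)\,a(x)\,dx
\]
does not depend on $s$ for small $|s|$. Differentiating at $s=0$ gives
$\int\Y\cdot\nabla\varphi=0$. As $B$ was arbitrary, $\dv\Y=0$ in $\Om$. For
$u\in W^{1,1}(\Om)$, the integral $\int_\Om\Y\cdot\nabla u$ thus depends only on
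the trace of $u$. Gagliardo's extension theorem yields
\begin{equation}\label{flux}
\Big|\int_\Om\Y\cdot\nabla u\Big|\le CM\int_{\dO}|u|\,dS .
\end{equation}
Take $u=x_j\,g(\W)\,(1-f/\delta)^+$ with $g\in C_c^1(\R^3\setminus\{0\})$ and
$\delta>0$. The field $\Y$ vanishes outside $\{f=0\}$, and on this set
$\nabla f=\0$ a.e. Moreover $(\nabla\W)\Y=\0$. Hence $\Y\cdot\nabla u=Y_j\,g(\W)$
for every $\delta$. As $\delta\to0$, the right-hand side of \eqref{flux} tends
to $CM\int_{\dO\cap\{f=0\}}|x_jg(\W)|\,dS$, which is zero by hypothesis.

We have shown that the image of the measure $Y_j\,dx$ under $\W$ vanishes on
$\R^3\setminus\{0\}$. Integrating $N_j$ against it and summing over $j$, we get
\[
0=\int_{\{\W\ne\0\}}\Y\cdot\N(\W)=\int_{\{\W\ne\0,\ 0<a\le M\}}a .
\]
On $\{\W=\0\}$ we have $\nabla\W=\0$, and so $a=0$, a.e. Since $M$ is arbitrary,
$a\le0$ a.e.\ in $\Om$.
\end{proof}

\end{document}
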